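# First-passage functionals of random acceleration beyond geometrical optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A randomly accelerated particle, $\ddot x=\sqrt{2D}\,\xi(t)$, is released at rest from $x=L$ and stopped at the time $T$ when it first reaches the origin. For $n\ge0$, Meerson predicted that the density $P_n(A|L)$ of $\int_0^Tx^n\,dt$ vanishes as $e^{-S}$ when $A\to0$, where $S=\alpha_nL^{3n+2}/(DA^3)$. The pre-exponential factor was left undetermined. We prove the complete asymptotic expansion
$$P_n(A|L)\simeq K_nA^{-1}\sqrt{S/\pi}\;e^{-S}\,(1+b_1/S+\dots),$$
with $K_n$ expressed through the speed at which the optimal path hits the origin. We also find the leading exponent for every $n>-1$, which is the whole range in which the functional is finite. It undergoes a transition at a critical value $n_c\in[-11/12,-5/6]$. Below $n_c$ the conditioned particle moves arbitrarily far from the origin before returning. The expansion holds for all nonzero $n>n_c$.

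## I. Introduction

The Langevin equation
$$\ddot x(t)=\sqrt{2D}\,\xi(t),\qquad \langle\xi(t)\xi(t')\rangle=\delta(t-t'),\tag{1}$$
with Gaussian white noise $\xi$, defines the random acceleration process. It is one of the simplest non-Markovian processes, and it models semiflexible polymers and growing interfaces [2].

We study the functional $\mathcal A=\int_0^Tx^n\,dt$, accumulated until the first passage to the origin. For Brownian motion its distribution is known exactly [5]. For random acceleration the classical exact results concern $n=0$, where $\mathcal A=T$ [2–4].

Meerson [1] applied the optimal fluctuation method, or geometrical optics, to the $A\to0$ tail for $n\ge0$. He obtained the exponent $S$, with $\alpha_n$ in closed form for $n=0,1,2$ and numerically otherwise. Tian, Chen and Li [6] extended the method to processes of higher order. Related calculations treat random acceleration over a fixed time [7] and fractional Brownian motion [8]. These results are heuristic and concern the logarithm of the probability.

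Here we determine the density itself, to all orders, and prove the result. We also cover $-1<n<0$, where the path that descends straight to the origin is not always optimal.

Several ingredients have precedents. The substitution $z=|\dot x|^{3/2}$ appears in a footnote of Ref. [1] as a way to lower the order of the Euler–Lagrange equation. We use the fact that it makes the action convex. Our control of the WKB series follows the general approach of Fleming and James [9]. A subleading WKB calculation for a Laplace transform was used in Ref. [10] to find the prefactor in a one-dimensional blowup problem.

Section II states the results and sets up the weak-noise problem. Section III contains the proofs and three explicit cases, and Sec. IV discusses what remains open. A Fourier estimate is proved in the Appendix.

## II. Formulation of the problem and governing equations

### A. Results

Let $x(0)=L>0$, $\dot x(0)=0$ and $T=\inf\{t:x(t)\le0\}$. Almost surely $T<\infty$ and $\dot x(T)<0$ [3,4]. Hence $\mathcal A$ is finite exactly when $n>-1$, which we assume throughout. By self-similarity,
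$$\mathcal A\overset{d}{=}L^{n+2/3}(2D)^{-1/3}\mathcal A_1,\tag{2}$$
where $\mathcal A_1$ corresponds to $L=2D=1$.

Put $\beta=(n+2)/4$ and $\gamma=(3n+2)/4$. Define
$$\alpha_n^{\downarrow}=\frac19\inf_z\int_0^1z'^2dx\left(\int_0^1x^nz^{-2/3}dx\right)^3,\tag{3}$$
and define $\alpha_n^\uparrow$ by the same formula with both integrals over $(1,\infty)$. The infima are over absolutely continuous $z\ge0$ with $z(1)=0$ and both integrals finite, and $\inf\emptyset=\infty$. Set
$$\alpha_n=\min(\alpha_n^\downarrow,\alpha_n^\uparrow),\qquad S=\frac{\alpha_nL^{3n+2}}{DA^3}.\tag{4}$$

**Theorem 1.** *For every $n>-1$, $-\ln\mathrm{Prob}(\mathcal A\le A)/S\to1$ as $A\to0$. There is a number $n_c\in[-11/12,-5/6]$ with the following properties, where the limits are in probability, conditionally on $\mathcal A\le A$, as $A\to0$.*

- *If $n>n_c$, then $\alpha_n^\downarrow<\alpha_n^\uparrow$ and $\max_{t\le T}x(t)/L\to1$.*
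- *If $n<n_c$, then $\alpha_n^\uparrow<\alpha_n^\downarrow$ and $\max_{t\le T}x(t)/L\to\infty$.*

The constants in the next theorem come from a single initial-value problem,
$$Z''=-\tfrac32x^nZ^{-5/3},\qquad Z(0)=1,\quad Z'(0)=0.\tag{5}$$
Its solution is concave and strictly decreasing, so it has a first zero $X_n$.

**Theorem 2.** *Let $n>n_c$ and $n\ne0$. Then $\mathcal A$ has a smooth density and, for every $N\ge1$, as $S\to\infty$,*
$$P_n(A|L)=\frac{K_n}{A}\sqrt{\frac S\pi}\;e^{-S}\left[1+\sum_{j=1}^{N-1}\frac{b_j}{S^j}+O(S^{-N})\right].\tag{6}$$
*Here*
$$\alpha_n=\frac{1}{6X_n^{3n+2}}\left(\int_0^{X_n}x^nZ^{-2/3}dx\right)^4,\qquad K_n^2=\frac{3(n+2)}{2\sqrt2}\,q_n^2,\qquad q_n=X_n^{-\beta}.\tag{7}$$
*The coefficients $b_j$ depend only on $n$ and are determined by Eqs. (20) and (26) below.*

For $n>0$, the number $q_n$ is the impact speed of the rescaled optimal path of Ref. [1].

### B. Weak-noise form

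By Eq. (2) we may take $L=1$ and $2D=\epsilon^2$. Then $v=\dot x=\epsilon B_t$, with $B_t$ a standard Brownian motion. Define
$$Q(p)=\big\langle e^{-p\mathcal A/\epsilon^2}\big\rangle,\qquad \mathcal C[x]=\frac12\int_0^\infty\ddot x^2dt+\int_0^Tx^ndt.\tag{8}$$
Below, $c$ and $C$ denote positive constants independent of $\epsilon$.

We give paths the topology of locally uniform convergence of $\dot x$. By Schilder's theorem, they satisfy a large deviation principle with speed $\epsilon^{-2}$ and rate function $\frac12\int\ddot x^2dt$, whose sublevel sets are compact [12].

The functional $\mathcal A\in[0,\infty]$ is lower semicontinuous, because $\int_0^tx^n$ is continuous at a given path for each $t<T$. Varadhan's upper bound [12] therefore gives, for every closed set $F$,
$$\limsup_{\epsilon\to0}\epsilon^2\ln\big\langle e^{-\mathcal A/\epsilon^2};F\big\rangle\le-\inf_F\mathcal C.\tag{9}$$
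The infimum is attained if it is finite.

Call a path *transversal* if $T<\infty$ and $\dot x(T)<0$. Since $n>-1$, $\mathcal A$ is continuous at such a path. The large deviation lower bound then gives $\liminf\epsilon^2\ln Q(1)\ge-\mathcal C[x]$ for every transversal $x$.

On a time interval where $\dot x\ne0$, regard $z=|\dot x|^{3/2}$ as a function of $x$. Then $\ddot x=\frac23z^{1/3}z'$ and $dt=z^{-2/3}|dx|$. The cost $\int(\ddot x^2/2+x^n)dt$ of traversing an interval $I$ becomes
$$\mathcal E_I[z]=\int_I\left(\tfrac29z'^2+x^nz^{-2/3}\right)dx,\tag{10}$$
which is strictly convex in $z$. The rescaling $z(x)\to\ell^{3\beta/2}z(x/\ell)$ multiplies it by $\ell^\gamma$.

Let $w_\downarrow$ and $w_\uparrow$ be the infima of $\mathcal E_{(0,1)}$ and $\mathcal E_{(1,\infty)}$ subject to $z(1)=0$, and let $w=\min(w_\downarrow,w_\uparrow)$. Optimizing over constant multiples of $z$ gives
$$\alpha_n^{\downarrow,\uparrow}=\tfrac{27}{512}\,w_{\downarrow,\uparrow}^4.\tag{11}$$
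It also shows that, at a minimizer, the second term in Eq. (10) contributes three quarters of the total.

By Eq. (2), both $\mathrm{Prob}(\mathcal A\le A)$ and $AP_n(A|L)$ depend only on $S$. We may therefore choose
$$A=\tfrac34w,\qquad\text{so that}\qquad S=\frac{w}{4\epsilon^2}.\tag{12}$$

## III. Solution

### A. The optimal path

**Lemma 1.** *The infimum $w_\downarrow$ is attained only at $z_*(x)=X_n^{-3\beta/2}Z(X_nx)$. If $z$ vanishes at the lower end of an interval $I\subset(0,\infty)$, then*
$$\mathcal E_I[z]\ge\left(\tfrac{128}{243}\right)^{1/4}\int_Ix^{\gamma-1}dx.\tag{13}$$
*Moreover, $w_\uparrow<\infty$ if and only if $\gamma<0$.*

*Proof.* The trial function $1-x$ shows that $w_\downarrow<\infty$. A minimizer exists by weak compactness in $H^1$ and Fatou's lemma, and it is unique by strict convexity.

Replacing $z(x)$ by $\max_{y\ge x}z(y)$ does not increase $\mathcal E$. The minimizer is therefore nonincreasing, and hence positive on $[0,1)$. It satisfies the Euler–Lagrange equation in (5) and the natural boundary condition $z'(0)=0$. So it is the rescaled copy of $Z$ that vanishes at $1$.

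Hardy's inequality gives $\int_Iz'^2\ge\frac14\int_Iz^2/x^2$. Applying the arithmetic–geometric mean inequality with weights $1/4$ and $3/4$ to $z^2/(18x^2)+x^nz^{-2/3}$ gives Eq. (13). Thus $w_\uparrow=\infty$ for $\gamma\ge0$. For $\gamma<0$, the function $z=x^b-1$ has finite cost whenever $\frac32(n+1)<b<\frac12$. ∎

Lemma 1 and Eq. (11) show that the first formula in (7) gives $\alpha_n^\downarrow$.

Let $x_*(t)$ be the path that leaves $x=1$ at $t=0$ with $\dot x_*=-z_*(x_*)^{2/3}$. It reaches the origin at a finite time $T_*$ with speed $q_n$. We continue it linearly after $T_*$.

**Lemma 2.** *The infimum of $\mathcal C$ equals $w$, and so does its infimum over transversal paths. If $w_\downarrow<w_\uparrow$, then $x_*$ is the only minimizer. If $w_\uparrow<w_\downarrow$, then every minimizer is unbounded on $[0,T)$.*

*Proof.* Let $\mathcal C[x]<\infty$. Call the connected components of $\{0<t<T:\dot x\ne0\}$ *strokes*. Every stroke starts at rest. A stroke is *complete* if it ends before $T$, in which case it also ends at rest.

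We claim that a complete stroke from $x_1$ to $x_2$ satisfies
$$\text{cost}\ge w\,(x_1^\gamma-x_2^\gamma),\tag{14}$$
and that equality is possible only for an upward stroke with $w=w_\uparrow$. If $x_1^\gamma\le x_2^\gamma$, this is immediate. Two cases remain.

- *The stroke is downward and $\gamma>0$.* Join its profile $z$ to the rescaled $z_*$ on $(0,x_2)$. The result is a competitor on $(0,x_1)$ with an interior zero. By Lemma 1, $w_\downarrow x_1^\gamma<\text{cost}+w_\downarrow x_2^\gamma$.
- *The stroke is upward and $\gamma<0$.* Join its profile to a nearly optimal one on $(x_2,\infty)$. This gives $w_\uparrow x_1^\gamma\le\text{cost}+w_\uparrow x_2^\gamma$.

This proves the claim. The function $x(t)^\gamma$ has zero derivative off the strokes. Summing Eq. (14), we find that the cost up to any zero $t<T$ of $\dot x$ is at least $w[1-x(t)^\gamma]$.

Suppose first that $\dot x$ has a last zero $t_1<T$. The final stroke tends to $0$ or to $\infty$, since otherwise $\int_0^Tx^ndt=\infty$. It costs at least $w_\downarrow x(t_1)^\gamma$ or $w_\uparrow x(t_1)^\gamma$, respectively. Hence $\mathcal C\ge w$.

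Suppose instead that the zeros of $\dot x$ accumulate at $T$. Then all strokes are complete, and Eq. (13) gives $\int_0^Tx^{\gamma-1}|\dot x|dt<\infty$. So $x(t)$ converges, as $t\to T$, to a point of $[0,\infty]$ at which a primitive of $x^{\gamma-1}$ is finite. As before, this point is $0$ or $\infty$. Therefore $\gamma\ne0$ and $x(t)^\gamma\to0$, and again $\mathcal C\ge w$.

Now consider equality. If $w_\downarrow<w_\uparrow$, there can be no complete stroke, no time spent at rest, and no acceleration after $T$. The only stroke has profile $z_*$, so $x=x_*$. If $w_\uparrow<w_\downarrow$, there can be no downward stroke. The path is then nondecreasing, and it is unbounded because $\mathcal A<\infty$.

It remains to approach $w$ by transversal paths. If $w=w_\downarrow$, use $x_*$. Otherwise $\gamma<0$. Take a nearly optimal $z$ on $(1,\infty)$; by passing to its running maximum, we may assume it is positive for $x>1$. Let $z_\ell(x)=\ell^{3\beta/2}z_*(x/\ell)$. Climb from $1$ to $\ell$ with profile $\min(z,z_\ell)$, then descend with profile $z_\ell$. This transversal path costs at most $\mathcal E_{(1,\infty)}[z]+2\ell^\gamma w_\downarrow$. Let $\ell\to\infty$. ∎

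### B. The leading exponent and the transition

*Proof of Theorem 1.* Lemma 2 and the bounds of Sec. II B give
$$\epsilon^2\ln Q(1)\to-w.\tag{15}$$
By Eq. (2), this says that $-\ln\langle e^{-\lambda\mathcal A_1}\rangle\sim w\lambda^{3/4}$ as $\lambda\to\infty$. By de Bruijn's Tauberian theorem [13], that is equivalent to $-\ln\mathrm{Prob}(\mathcal A_1\le A)\sim27w^4/(256A^3)$ as $A\to0$. With Eq. (11), this is the first assertion.

As $n$ increases, $x^n$ decreases on $(0,1)$ and increases on $(1,\infty)$. Hence $\alpha_n^\uparrow$ is nondecreasing in $n$, and $\alpha_n^\downarrow$, being attained, is strictly decreasing. So they change order at most once.

To locate the change, we use the bound $\mathrm B(r,s)\le1/r+1/s$ for Euler's beta function with $r,s\le1$.

- At $n=-5/6$, Eq. (13) gives $\alpha_n^\uparrow\ge1/(36\gamma^4)>113$. The trial function $1-x$ gives $\alpha_n^\downarrow\le\frac19\mathrm B(\frac16,\frac13)^3\le81$.
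- At $n=-11/12$, the inequality $z(x)^2\le\int_0^1z'^2$ gives $\alpha_n^\downarrow\ge1/[9(n+1)^3]=192$. The trial function $x^{1/3}-1$ gives $\alpha_n^\uparrow\le\mathrm B(\frac5{12},\frac13)^3<158$.

Thus $n_c\in[-11/12,-5/6]$.

Finally, let $F$ be a closed set containing no minimizer of $\mathcal C$. Equations (9) and (12) give, for small $\epsilon$,
$$\mathrm{Prob}(\mathcal A\le A,\ F)\le e^{A/\epsilon^2}\big\langle e^{-\mathcal A/\epsilon^2};F\big\rangle\le e^{-S-c/\epsilon^2}.$$
For $n>n_c$, take $F$ to be the complement of a small open neighborhood of $x_*$. For $n<n_c$, take $F=\{\sup_{t<T}x\le\ell\}$, with $\ell$ arbitrary. Lemma 2 then gives the two conditional limits. ∎

### C. Rays and amplitudes

From now on $n>n_c$, so that $w=w_\downarrow$. Equation (5) and $\ddot x=\frac23z^{1/3}z'$ show that, for $0<t<T_*$, the path $x_*$ has $\ddot x<0$ and satisfies
$$\dot x\,\dddot x-\tfrac12\ddot x^2+x^n=0,\qquad x^{(4)}=-nx^{n-1}.\tag{16}$$
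These are the equations of Ref. [1]. The second extends $x_*$ analytically to slightly negative times, and the first gives $\ddot x_*(0)=-\sqrt2$.

We call the rescaled copies $\ell\,x_*(\ell^{\beta-1}t)$ *rays*. Along a ray,
$$\frac{d}{dt}\frac{v}{x^\beta}=-\frac{\Delta}{x^{\beta+1}},\qquad\Delta=\beta v^2-x\ddot x>0.$$
Hence, for some $\theta>0$, exactly one ray passes through each point of
$$\Omega=\{(x,v):x\ge0,\ v<\theta x^\beta\}.$$

For that ray, let $a(x,v)$ be the acceleration at the point and $q(x,v)$ the speed at impact. Let $\mathcal I[f]$ be the time integral of $f$ along the ray from the point to impact. With $\mathcal D=v\partial_x+a\partial_v$, we have $\mathcal Dq=0$ and $\mathcal D\mathcal I[f]=-f$. The remaining time and the remaining cost are
$$s=\mathcal I[1],\qquad W=\mathcal I[a^2/2+x^n].$$

We need to control these functions at $x=0$. Call a function on $\Omega$ *regular* if it is real analytic for $x>0$ and, near each point $(0,v_0)$, is a convergent power series in $x$, $x^{n+1}$ and $v-v_0$.

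Writing $Z(x)=\mathcal Z(x^{n+2})$ turns Eq. (5) into
$$\mathcal Z(\zeta)=1-\tfrac32\zeta\int_0^1(1-y)y^n\,\mathcal Z(\zeta y^{n+2})^{-5/3}dy.$$
On a small disc, the right side is a contraction on holomorphic functions with $|\mathcal Z-1|\le1/2$. So $\mathcal Z$ is holomorphic near zero.

Near impact a ray is given by $v=-q\,\mathcal Z(x^{n+2}/q^4)^{2/3}$. By the implicit function theorem, $q$ and $a$ are regular. Termwise integration with $dt=|dx/v|$ shows that $\mathcal I[f]$ and $\mathcal I[x^nf]$ are regular whenever $f$ is. Regularity is also preserved by $\partial_v$. On compact subsets of $\Omega$, regular functions extend boundedly and holomorphically to a complex neighborhood in $v$.

For $v<0$ we have $W=\mathcal E_{(0,x)}[z]$, where $z$ is an extremal with $z'(0)=0$. The first variation with respect to the endpoint value is $\delta W=\frac49z'\delta z$, so $W_v=-a$. This identity extends to all of $\Omega$ by analyticity. Together with $\mathcal DW=-a^2/2-x^n$, it gives
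$$vW_x=\tfrac12W_v^2-x^n,\qquad W(1,0)=w.\tag{17}$$

The backward operator associated with $Q(p)$ is
$$\mathcal G_p=\tfrac12\epsilon^2\partial_v^2+v\partial_x-p\,x^n/\epsilon^2.$$
By Eq. (17),
$$\mathcal G_1\big(ue^{-W/\epsilon^2}\big)=\big(\mathcal Du+\tfrac12a_vu+\tfrac12\epsilon^2u_{vv}\big)e^{-W/\epsilon^2}.\tag{18}$$

Scale invariance solves the leading transport equation. It gives $xa_x+\beta va_v=(2\beta-1)a$. For $\Delta=\beta v^2-xa$ we therefore have
$$\mathcal D\Delta=(2\beta-1)va-x(va_x+aa_v)=a_v\Delta.$$
Consequently
$$u_0=q\sqrt{\beta/\Delta}\tag{19}$$
satisfies $\mathcal Du_0+\frac12a_vu_0=0$ and equals $1$ at $x=0$. At the starting point $\Delta=\sqrt2$, so
$$u_0(1,0)^2=\beta q_n^2/\sqrt2=K_n^2/6.$$

Define the higher amplitudes by
$$u_{j+1}=\tfrac12u_0\,\mathcal I\big[\partial_v^2u_j/u_0\big].\tag{20}$$
They are regular and vanish at $x=0$. They satisfy $\mathcal Du_{j+1}+\frac12a_vu_{j+1}=-\frac12\partial_v^2u_j$.

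For complex $p$ near $1$, put $W_p=p^{3/4}W(x,p^{-1/4}v)$ and
$$U_p=e^{-W_p/\epsilon^2}\sum_{j=0}^{N-1}\big(\epsilon^2p^{-3/4}\big)^ju_j(x,p^{-1/4}v).\tag{21}$$
The substitution $v\to p^{1/4}v$ turns $\mathcal G_p$ into $p^{1/4}\mathcal G_1$, with $\epsilon^2$ replaced by $\epsilon^2p^{-3/4}$. Equation (18) thus shows that $\mathcal G_pU_p=O(\epsilon^{2N})\,e^{-W_p/\epsilon^2}$ on compact subsets of $\Omega$. Also, $U_p=1$ at $x=0$.

### D. The remainder and the inverse transform

Theorem 2 follows from two estimates, both for small $\epsilon$.

**Proposition 1.** *For every $N$, uniformly for $p=1+i\omega$ with $|\omega|\le\epsilon^{1/2}$,*
$$Q(p)=U_p(1,0)+O\big(\epsilon^{2N}e^{-w/\epsilon^2}\big).\tag{22}$$

**Proposition 2.** *If $n\neq0$, then for every integer $M\ge1$ and all real $\omega\ne0$,*
$$|Q(1+i\omega)|\le C_M\,(\epsilon/|\omega|)^M\,Q(1).\tag{23}$$

Proposition 2 is proved in the Appendix.

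*Proof of Proposition 1.* The pair $(q,s)$ is a system of coordinates on $\Omega$. For small $\delta>0$, the set
$$\mathcal K=\{|q-q_n|\le\delta,\ 0\le s\le T_*+\delta\}$$
is a compact subset of $\Omega$.

Evaluate $q$ and $s$ along the random path. Let $\tau$ be the smaller of $T$ and the first time at which
$$|q-q_n|+|s+t-T_*|=\delta.$$
Let $G$ be the event that $T$ comes strictly first. Then $\tau\le T_*+\delta$, and the process stays in $\mathcal K$ until $\tau$.

The event $G$ contains a neighborhood of $x_*$. By Lemma 2 and Eq. (9),
$$\big\langle e^{-\mathcal A/\epsilon^2};G^c\big\rangle\le e^{-(w+c)/\epsilon^2}.\tag{24}$$

Below we use Itô's formula up to $\tau$. This is justified by first stopping at $x=y>0$ and then letting $y\to0$, since all the integrands that appear are bounded on $\mathcal K$.

*Step 1: a change of measure.* Write $\mathcal A_t=\int_0^tx^n$ and
$$m_t=\exp\{-[W(x_t,v_t)+\mathcal A_t]/\epsilon^2\}.$$
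Equation (17) gives, for $t\le\tau$,
$$m_t=e^{-w/\epsilon^2}\exp\left(\frac1\epsilon\int_0^ta\,dB-\frac1{2\epsilon^2}\int_0^ta^2dt'\right)\exp\left(\frac12\int_0^ta_v\,dt'\right).$$
The last factor is bounded. The middle factor, stopped at $\tau$, is the Girsanov density of a measure $\tilde{\mathbb P}$ under which $dv=a\,dt+\epsilon\,d\tilde B$ until $\tau$.

Recall that $\mathcal Dq=0$ and $\mathcal Ds=-1$. Under $\tilde{\mathbb P}$, both $q$ and $s+t$ therefore have drift $O(\epsilon^2)$ and noise coefficient $O(\epsilon)$. The exponential martingale inequality gives $\tilde{\mathbb P}(G^c)\le Ce^{-c/\epsilon^2}$. Hence
$$\Big\langle\int_0^\tau m_t\,dt\Big\rangle\le Ce^{-w/\epsilon^2},\qquad\langle m_\tau;G^c\rangle\le Ce^{-(w+c)/\epsilon^2}.\tag{25}$$

*Step 2: complex $p$.* Let primes denote $p$-derivatives of $W_p$ at $p=1$. Differentiating
$$v\partial_xW_p=\tfrac12(\partial_vW_p)^2-px^n$$
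twice in $p$ gives $\mathcal DW''=(\partial_vW')^2\ge0$. Since $W''=0$ at impact, $W''\le0$ everywhere. On $\mathcal K$ it follows that
$$\mathrm{Re}\,W_{1+i\omega}=W-\tfrac12\omega^2W''+O(\omega^4)\ge W-C\epsilon^2.$$
Thus $|U_p|\le Ce^{-W/\epsilon^2}$ and $|\mathcal G_pU_p|\le C\epsilon^{2N}e^{-W/\epsilon^2}$ there.

*Step 3: comparison.* Itô's formula gives
$$U_p(1,0)=\big\langle U_p(x_\tau,v_\tau)e^{-p\mathcal A_\tau/\epsilon^2}\big\rangle-\Big\langle\int_0^\tau e^{-p\mathcal A_t/\epsilon^2}\,\mathcal G_pU_p\,dt\Big\rangle.$$
On $G$, the expression inside the first average equals $e^{-p\mathcal A/\epsilon^2}$. On $G^c$, its modulus is at most $Cm_\tau$. The last integrand has modulus at most $C\epsilon^{2N}m_t$. Equations (24) and (25) now give Eq. (22). ∎

*Proof of Theorem 2.* By Eq. (23), $Q(1+i\omega)$ decays faster than any power of $\omega$, so the density exists and is smooth. With the choice (12), Fourier inversion reads
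$$AP_n=\frac{3S}{2\pi}\int_{-\infty}^\infty Q(p)\,e^{3Sp}\,d\omega,\qquad p=1+i\omega.$$
Proposition 1 gives $Q(1)\le Ce^{-4S}$. By Proposition 2, the region $|\omega|>\epsilon^{1/2}$ then contributes $e^{-S}$ times an arbitrarily high power of $\epsilon$.

On the remaining region we use Eq. (22). For every $N$,
$$AP_n=\frac{3S}{2\pi}\sum_{j=0}^{N-1}u_j(1,0)\Big(\frac w{4S}\Big)^j\int_{|\omega|\le\epsilon^{1/2}}p^{-3j/4}e^{-S\phi(\omega)}d\omega+O\big(S^{1-N}e^{-S}\big),\tag{26}$$
where
$$\phi(\omega)=4p^{3/4}-3p=1+\tfrac38\omega^2+O(\omega^3).$$

Each integral has a nondegenerate saddle at $\omega=0$. It therefore has an expansion of the form $S^{-1/2}e^{-S}$ times a series in $1/S$. The leading term of Eq. (26) is $u_0(1,0)\sqrt{6S/\pi}\,e^{-S}$, and $\sqrt6\,u_0(1,0)=K_n$. Since $N$ is arbitrary, Eq. (6) follows. ∎

The derivatives of $\phi$ at zero are $\phi_2=3/4$, $\phi_3=-15i/16$ and $\phi_4=-135/64$. The first saddle-point correction is
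$$\frac{5\phi_3^2}{24\phi_2^3}-\frac{\phi_4}{8\phi_2^2}=\frac5{144}.$$
Hence
$$b_1=\frac5{144}+\frac w4\,\frac{u_1(1,0)}{u_0(1,0)}.\tag{27}$$

### E. $n=1$: First-passage area

With $\rho=s^3/(24q)$, the rays are
$$x=qs(1-\rho),\qquad v=-q(1-4\rho),\qquad a=-s^2/2.$$
Then $\Delta=\frac34q^2(1+8\rho)$ and $u_0=(1+8\rho)^{-1/2}$.

At fixed $x$ we have $s\partial_s\rho=4\rho(1-\rho)$ and $\partial_v=[q(1+8\rho)]^{-1}s\partial_s$. Therefore
$$\frac{\partial_v^2u_0}{u_0}=-\frac{16\rho(1-\rho)(5-52\rho-16\rho^2)}{q^2(1+8\rho)^4}.$$
Integrating over $s$ at fixed $q$, as Eq. (20) prescribes, gives
$$\frac{u_1}{u_0}=-\frac{2s\rho\,(5-4\rho+8\rho^2)}{q^2(1+8\rho)^3}.$$

At the starting point $\rho=1/4$, $s=2^{3/4}$, $q=4/(3s)$ and $w=4s/5$. So $K_1=\sqrt2$ and $wu_1/u_0=-3/10$. Equations (6) and (27) become
$$P_1(A|L)=\frac1A\sqrt{\frac{2S}{\pi}}\;e^{-S}\left[1-\frac{29}{720\,S}+O(S^{-2})\right],\qquad S=\frac{108L^5}{625DA^3}.$$

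### F. $n=2$

With $\sigma=2^{-1/4}s$, the rays are
$$x=2^{-3/4}q\,(\sinh\sigma\cos\sigma+\cosh\sigma\sin\sigma),\qquad v=-q\cosh\sigma\cos\sigma.$$
The starting point is at $\sigma=\pi/2$, so $q_2=2^{3/4}/\cosh(\pi/2)$. With the value of $\alpha_2$ found in Ref. [1],
$$P_2(A|L)=\frac{2\sqrt{3S/\pi}}{A\cosh(\pi/2)}\;e^{-S}\left[1+O(S^{-1})\right],\qquad S=\frac{27\tanh^4(\pi/2)\,L^8}{256\,DA^3}.$$

### G. $n=-2/3$

Here Eq. (5) has the solution $Z=(1-\frac92x^{4/3})^{3/4}$. Equation (7) gives
$$\alpha_{-2/3}=\frac{3\,\Gamma(1/4)^8}{1024\,\pi^2},\qquad K_{-2/3}=\sqrt3.$$

In this case the distribution does not depend on $L$. With $\mathcal A_t$ as the clock, the variable $y=v/x^{1/3}$ is a diffusion with drift $-y^2/3$, and $\mathcal A$ is its blowup time. So at this one value of $n$, the problem reduces to blowup in a cubic potential. The exponent and the prefactor for such blowup problems were calculated in Refs. [11] and [10], respectively.

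## IV. Summary and Discussion

For every $n>0$, Theorem 2 proves the essential singularity predicted in Ref. [1] and supplies the missing factor and all corrections to it. The algebraic factor is $A^{-5/2}$ for every $n$ covered by the theorem. Its coefficient requires no fluctuation determinant, because the time-translation and scaling symmetries determine how neighboring rays spread.

We excluded $n=0$ from Theorem 2 because the argument in the Appendix needs $n\ne0$; the distribution at $n=0$ is already known [2–4]. Setting $n=0$ in Eq. (7) gives $\alpha_0=3/4$ and $K_0=3/2$. These values agree with the short-time probability flux of the free Gaussian propagator through the origin.

The transition in Theorem 1 has a simple origin. For $n<-2/3$, Eq. (2) shows that a particle at rest far from the origin typically accumulates very little of $\mathcal A$ on its way back. Reaching that distant region has a finite cost, whereas the cost of direct descent diverges as $n\to-1$. The distant excursion therefore wins below $n_c$.

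Some questions remain open. For $n\le n_c$ we have obtained only the logarithmic asymptotics of the distribution function, and we have no closed form for $n_c$. We have not treated nonzero initial velocities or the higher-order processes of Refs. [1,6].

## Appendix: Proof of Proposition 2

We integrate by parts in one Gaussian variable that changes the path only during a short initial interval. The length of that interval is adapted to the path by a partition of unity.

**The partition.** Choose $t_0\le1$ with $16(w+2)t_0^3\le1$. Put $t_j=2^{-j}t_0$ and
$$R_j=t_j\int_0^{t_j}\dot x^2dt.$$
Then $\sup_{t\le t_j}|x-1|^2\le R_j$ and $R_{j+1}\le R_j/2$.

Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty)$. Define $\chi_0=\chi(R_0)$ and $\chi_j=\chi(R_j)-\chi(R_{j-1})$ for $j\ge1$. These functions are nonnegative and sum to $1$. On the support of $\chi_j$ we have $R_j\le1/4$, and also $R_{j-1}\ge1/8$ if $j\ge1$.

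**The Gaussian variable.** Fix a smooth $g\ge0$ supported in $(0,1)$ with $\int\ddot g^2=1$, and let $g_j(t)=t_j^{3/2}g(t/t_j)$. The variable $\eta=\int\ddot g_j\,dB$ is standard normal, and
$$x=x^\perp+\epsilon\eta g_j,$$
with $x^\perp$ independent of $\eta$. Fix $x^\perp$. All constants below are independent of $j$ and $x^\perp$.

Consider the interval of $\eta$ on which $R_j\le1/2$. There the path stays between two positive constants up to time $t_j$, and its later part does not depend on $\eta$. Hence $T$ does not depend on $\eta$ either, and
$$\partial_\eta^r\mathcal A=\epsilon^r\,n(n-1)\cdots(n-r+1)\int_0^{t_j}x^{n-r}g_j^r\,dt.$$

Set $\psi=\mathcal A/(\epsilon t_j^{5/2})$ and $V=\eta^2/2+\mathcal A/\epsilon^2$. Since $n\ne0$ and $g\ge0$, we have $|\psi'|\ge c$. The derivatives of $\psi$ of order at least one are bounded, as are those of $V$ of order at least two.

The quantities $R_j$ and $R_{j-1}$ are quadratic in $\eta$, and their square roots are Lipschitz with constant $O(\epsilon)$. So the derivatives of $\chi_j$ are bounded too.

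**Integration by parts.** Put $\Lambda=\omega t_j^{5/2}/\epsilon$. Integrating by parts $M$ times gives
$$\left|\int\chi_je^{-V}e^{-i\Lambda\psi}d\eta\right|\le C|\Lambda|^{-M}\int_{\mathrm{supp}\,\chi_j}(1+|V'|)^Me^{-V}d\eta.\tag{A1}$$

Let $\eta\in\mathrm{supp}\,\chi_j$ and $|h|\le1$. For small $\epsilon$, the point $\eta+h$ satisfies $R_j\le1/2$, and also $R_{j-1}\ge1/16$ if $j\ge1$. Since $V''$ is bounded, $V(\eta+h)\le V(\eta)+hV'(\eta)+C$. Therefore
$$\int_{-1}^1e^{-V(\eta+h)}dh\ge c\,e^{-V(\eta)}\frac{\sinh V'(\eta)}{V'(\eta)}\ge c_M\,(1+|V'(\eta)|)^Me^{-V(\eta)}.$$

Insert this into Eq. (A1), average over $x^\perp$, and sum over $j$. Using $e^{-\mathcal A/\epsilon^2}\le1$ in the terms with $j\ge1$, we obtain
$$|Q(1+i\omega)|\le C\left(\frac\epsilon{|\omega|}\right)^M\left[Q(1)+\sum_{j\ge1}t_j^{-5M/2}\,\mathrm{Prob}\big(R_{j-1}\ge\tfrac1{16}\big)\right].\tag{A2}$$

**The sum.** The variable $R_{j-1}$ has the law of $\epsilon^2t_{j-1}^3\int_0^1B_t^2dt$. Moreover, $\langle\exp\int_0^1B_t^2dt\rangle$ is finite, because $1<\pi^2/8$. By the choice of $t_0$, the probability in Eq. (A2) is at most $C\exp[-8^{j-1}(w+2)/\epsilon^2]$.

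The sum in Eq. (A2) is thus $O(e^{-(w+2)/\epsilon^2})$. By Eq. (15), it is smaller than $Q(1)$ for small $\epsilon$. This proves Eq. (23). ∎
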